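\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\def\half{\tfrac{1}{2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BB}{Bar}

\begin{document}

\title[Root systems and Koszul polytopes]{Which root systems cut out only Koszul polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Payne stated that all lattice polytopes cut out by classical root systems are normal and Koszul. We give elementary proofs of normality in all classical types and of the Koszul property in types $A$ and $B$. For every root system with a summand of any other type, including $C_3$ and $D_4$, we exhibit a polytope that is not Koszul, so the original statement is false as it stands. The positive results come from rounding to the lattice and from cutting a polytope in two along a hyperplane.
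\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a reduced crystallographic root system, let $N$ be the lattice it generates, and put $M = \Hom(N,\Z)$. A \emph{lattice polytope} is the convex hull of finitely many points of $M$ in $M_\R = M \otimes \R$. Such a polytope $P$ is \emph{cut out} by $\Phi$ if
\[
P = \{ x \in M_\R \mid \<x,v\> \leq h_P(v) \text{ for all } v \in \Phi \},
\]
where $h_P(v)$ is the maximum of $v$ on $P$, an integer. In full dimension this says that each facet is normal to a root, but we allow lower dimensions as well. We call $\Phi$ \emph{classical} if its irreducible summands have types $A$, $B$, $C$, or $D$, and we identify $C_2$ with $B_2$ and $D_3$ with $A_3$.

The points $(x,1)$ with $x \in P \cap M$ generate a semigroup $S_P$, graded by the last coordinate. The polytope $P$ is \emph{normal} if $S_P$ contains every lattice point of the cone over $P \times \{1\}$, and \emph{Koszul} if the $\Z[S_P]$-module $\Z$ has a linear free resolution.

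The main theorem of \cite{Payne09b} asserts that a lattice polytope cut out by a classical root system is both normal and Koszul. That assertion cannot be proved at full strength, because it is false in types $C$ and $D$. We prove it for every root system for which it is true.

\begin{theorem} \label{main}
Let $\Phi$ be a root system.
\begin{enumerate}
\item If $\Phi$ is classical, then every lattice polytope cut out by $\Phi$ is normal.
\item If all irreducible summands of $\Phi$ have type $A$ or $B$, then every lattice polytope cut out by $\Phi$ is Koszul.
\item If $\Phi$ has an irreducible summand of any other type, then $\Phi$ cuts out a full-dimensional lattice polytope that is not Koszul.
\end{enumerate}
\end{theorem}

\noindent Type $A$ is due to Bruns, Gubeladze, and Trung \cite{BGT97}. Part (1) is due to Payne, who derived it from Frobenius splittings of toric varieties and cohomology vanishing \cite{Payne09a, Payne09b}. We keep his rounding estimate and apply it directly to the polytope. His argument for the Koszul property relies on \cite[Theorem~1.3]{Payne09a}, which Chou, Hering, Payne, Tramel, and Whitney showed to be incorrect. They posed the Koszul property in types $B$, $C$, and $D$ as an open problem \cite[Section~7]{CHPTW18}. Parts (2) and (3) settle that problem, and we know of no earlier solution.

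Part (2) is proved by induction on the number of lattice points. A polytope of type $B$ whose lattice points are affinely dependent can be cut into two smaller lattice polytopes of type $B$, and a polytope whose two halves are normal and Koszul is itself Koszul. No toric geometry, triangulations, or Gr\"obner bases are needed.

\begin{remark}
The cuts come from Haase, Paffenholz, Piechnik, and Santos, who observed that the coordinate hyperplanes divide a polytope of type $B$ into order polytopes, and deduced that it has a regular unimodular triangulation \cite[Proposition~3.4 and Lemma~3.7]{HPPS21}. They left open whether the triangulation can also be made flag, which would give a quadratic Gr\"obner basis. We avoid this question by making one cut at a time, so that later cuts in the two halves need not match. The step that reassembles the halves, Proposition~\ref{glue}, rests on Herzog's argument for algebra retracts \cite{Herzog77}. It is in the spirit of earlier work on the Koszul property for fiber products \cite{BF85} and toric face rings \cite{Nguyen}.
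\end{remark}

For lattice polytopes $P_1, \ldots, P_r$ in $M_\R$, the \emph{Cayley sum} $P_1 * \cdots * P_r$ is the convex hull of the sets $P_i \times \{f_i\}$, where $f_1, \ldots, f_r$ is the standard basis of $\R^r$. According to \cite[Theorem~1.3]{Payne09b}, it is normal and Koszul whenever the Minkowski sum $P_1 + \cdots + P_r$ is cut out by a classical root system. Both conclusions are false in general: in Section~\ref{Cayley section} we show that the Koszul property fails for $A_2$ and that normality fails for $B_2$. Rounding does prove normality under an additional hypothesis.

\begin{theorem} \label{Cayley}
Let $P_1, \ldots, P_r$ be lattice polytopes whose Minkowski sum is cut out by a classical root system $\Phi$. Assume that all irreducible summands of $\Phi$ have type $A$, or that the $P_i$ all have the same normal fan. Then $P_1 * \cdots * P_r$ is normal.
\end{theorem}

\noindent The type $A$ case is a familiar consequence of total unimodularity. Taking $r=1$ gives Theorem~\ref{main}(1).

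\section{Preliminaries} \label{preliminaries}

We use the standard coordinates
\begin{align*}
A_n &= \{\pm e_i, \ \pm(e_i - e_j)\}, & B_n &= \{\pm e_i, \ \pm e_i \pm e_j\}, \\
C_n &= \{\pm 2e_i, \ \pm e_i \pm e_j\}, & D_n &= \{\pm e_i \pm e_j\},
\end{align*}
with $i \neq j$. Then $M = \Z^n$ in types $A$ and $B$, and $M = \Z^n + \Z\cdot(\half, \ldots, \half)$ in types $C$ and $D$. A direct sum of root systems of types $A$ and $B$, of total rank $n$, is therefore a subset of $B_n$ with the same root lattice.

As in \cite{PRS98}, we test the Koszul property on the bar complex. Fix a field $k$ and let $S = S_P$. A \emph{word} $[x_1|\cdots|x_i]$ is a sequence of nonzero elements of $S$, called its letters. Its \emph{length} is $i \geq 0$ and its \emph{degree} is the sum of the degrees of its letters. The words form a $k$-basis of a complex $\BB(S)$, with
\[
\partial [x_1|\cdots|x_i] = \sum_{j=1}^{i-1} (-1)^j \, [x_1|\cdots|x_j + x_{j+1}|\cdots|x_i],
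\]
whose homology is $\Tor^{k[S]}(k,k)$. Call a complex graded by length and degree \emph{pure} if, for each $i$, its homology in length $i$ is concentrated in degree $i$. Thus $\BB(S)$ is pure exactly when the minimal free resolution of $k$ over $k[S]$ is linear. This forces the relations of $k[S]$ to be generated by quadrics.

The two lemmas in this section are known, and we include their short proofs. The first reconciles the definition over $\Z$ with the one over fields; compare \cite[Section~2]{Payne09b}.

\begin{lemma} \label{fields}
A lattice polytope $P$ is Koszul if and only if $\BB(S_P)$ is pure over every field.
\end{lemma}

\begin{proof}
A linear resolution of $\Z$ over $R = \Z[S_P]$ consists of free abelian groups, so it remains a resolution after tensoring with a field.

Conversely, assume purity over every field. There are finitely many words of each degree, so by universal coefficients $\Tor_i^R(\Z,\Z)$ is concentrated in degree $i$. Suppose we have a linear partial resolution $L_{i-1} \to \cdots \to L_0 \to \Z$ in which the map out of $L_{i-1}$ is injective in degree $i-1$. Its kernel $K$ lies in $R_{>0}L_{i-1}$, so $K/R_{>0}K = \Tor_i^R(\Z,\Z)$. Hence $K$ is generated by its degree $i$ part $K_i$, a free abelian group, and we continue with $L_i = R \otimes_\Z K_i$.
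\end{proof}

If $F$ is a face of $P$, then $S_P \smallsetminus S_F$ is closed under adding elements of $S_P$. So the nonempty words whose last letter is not in $S_F$ span a subcomplex $\BB(S_P, S_F)$ of $\BB(S_P)$. The next lemma is a special case of results on algebra retracts \cite{Herzog77, OHH00}.

\begin{lemma} \label{face}
If $\BB(S_P)$ is pure, then so are $\BB(S_F)$ and $\BB(S_P,S_F)$.
\end{lemma}

\begin{proof}
Write $R = k[S_P]$ as $R' \oplus I$, where $R'$ is the subring $k[S_F]$ and $I$ is the ideal spanned by $S_P \smallsetminus S_F$. Let $K$ be the minimal free resolution of $R/I \cong R'$ over $R$, and let $L$ be that of $k$ over $R'$. Since $L$ consists of free $R'$-modules, the maps
\[
K \otimes_{R'} L \longrightarrow R' \otimes_{R'} L \longrightarrow k
\]
are quasi-isomorphisms. The complex on the left is free over $R$, and its differential has entries of positive degree. It is therefore the minimal free resolution of $k$ over $R$, which is linear. Its $i$-th term has $K_i \otimes L_0 = K_i$ and $K_0 \otimes L_i = R \otimes_{R'} L_i$ as graded summands, so $K$ and $L$ are linear.

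Linearity of $L$ says that $\BB(S_F)$ is pure. Up to a shift in length, $\BB(S_P,S_F)$ is the bar complex of the $R$-module $I$. Its homology in length $i \geq 1$ is $\Tor_{i-1}^R(k,I) = \Tor_i^R(k,R/I)$, so linearity of $K$ says that it is pure.
\end{proof}

\section{Proofs of main results}

We begin with normality. The following estimate is the one in \cite[Section~3]{Payne09b}.

\begin{proposition} \label{round}
Let $\Phi$ be classical and let $a \in M_\R$. Assume that all summands of $\Phi$ have type $A$, or that $qa \in M$ for some odd $q$. Then there is $y \in M$ with $|\<a - y, v\>| < 1$ for all $v \in \Phi$.
\end{proposition}

\begin{proof}
We may treat each irreducible summand separately. In type $A$, round every coordinate down. In the other types we may assume $qa \in \Z^n$, after subtracting the lattice point $(\half, \ldots, \half)$ from $a$ if necessary. As $q$ is odd, rounding each coordinate to the nearest integer changes it by less than $\half$. This suffices, since the absolute values of the coordinates of a root sum to at most two.
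\end{proof}

\begin{proposition} \label{sum}
Let $P$ and $Q$ be lattice polytopes cut out by a classical root system $\Phi$. Assume that all summands of $\Phi$ have type $A$, or that $P$ and $Q$ have the same normal fan. Then every lattice point $z$ of $P+Q$ is the sum of a lattice point of $P$ and a lattice point of $Q$.
\end{proposition}

\begin{proof}
Write $z = a + b$, with $a \in P$ and $b \in Q$. If the normal fans agree, we can arrange that $a$ has odd denominator. Indeed, $z$ lies in the relative interior of a face $F+G$ of $P+Q$, where $F$ and $G$ are faces of $P$ and $Q$ with parallel affine spans. Take $a$ and $b$ in the relative interiors of $F$ and $G$. We may then move $a$ slightly within $F$, and $b$ by the opposite amount within $G$. Since $F$ is a lattice polytope, points with odd denominator are dense in it.

In either case, let $y$ be the lattice point given by Proposition~\ref{round}. For every root $v$,
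\[
\<y,v\> < h_P(v) + 1 \quad \text{and} \quad \<z-y,v\> = \<b,v\> + \<a-y,v\> < h_Q(v) + 1.
\]
Both $\<y,v\>$ and $\<z-y,v\>$ are integers, so $y \in P$ and $z - y \in Q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(1) and \ref{Cayley}]
For Theorem~\ref{main}(1), apply Proposition~\ref{sum} to $P$ and $(m-1)P$, and induct on $m$.

For Theorem~\ref{Cayley}, note that the normal cones of $P_1 + \cdots + P_r$ are generated by roots, and the support function of each $P_i$ is linear on them. Hence every nonnegative integer combination of the $P_i$ is cut out by $\Phi$. A lattice point in $m(P_1 * \cdots * P_r)$ has the form $(z, m_1, \ldots, m_r)$, where the $m_i$ are nonnegative integers with sum $m$ and $z \in m_1P_1 + \cdots + m_rP_r$. Apply Proposition~\ref{sum} to split off the $m$ summands one at a time.
\end{proof}

We turn to the Koszul property. Let $v \in N$ and $c \in \Z$, and suppose that $\<x,v\> - c$ takes both positive and negative values on a lattice polytope $P$. The \emph{halves} $P_+$ and $P_-$ are the parts of $P$ where this function is nonnegative and nonpositive. We say that the hyperplane $\<x,v\> = c$ \emph{splits} $P$ if both halves are lattice polytopes.

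\begin{proposition} \label{cut}
Let $P$ be a lattice polytope cut out by $B_n$. Then either the lattice points of $P$ are affinely independent, or $P$ is split by a hyperplane normal to a root.
\end{proposition}

\begin{proof}
The direction of an edge of $P$ is a line defined by equations of the forms $x_i = 0$ and $x_i = \pm x_j$. Replacing each coordinate of a solution by its sign gives another solution, so the line is spanned by some $d \in \{0, \pm 1\}^n$. If $P$ is cut out by $A_n$, then only $x_i = 0$ and $x_i = x_j$ occur, and we may take $d \in \{0,1\}^n$. When $\<d,v\> = \pm 1$, a hyperplane $\<x,v\> = c$ with $c \in \Z$ can meet the edge only in a lattice point. Every vertex of a half is a vertex of $P$ or a point where the hyperplane crosses an edge. It follows that a hyperplane $x_i = c$ splits $P$ whenever $P$ has points strictly on both sides of it, and that the same holds for $x_i = x_j$ if $P$ is cut out by $A_n$.

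Suppose no hyperplane $x_i = c$ splits $P$. After translating and discarding the coordinates that are constant on $P$, we may assume that each coordinate maps $P$ onto $[0,1]$. Then $P$ contains the center $o = (\half, \ldots, \half)$ of the cube. Indeed, the inequality $\<o,v\> \leq h_P(v)$ is clear for $v = \pm e_i$. For $v = \pm e_i \pm e_j$, evaluate $v$ at a point of $P$ that maximizes the first summand. There the first summand exceeds its value at $o$ by $\half$, and the second falls short by at most $\half$.

By Theorem~\ref{main}(1), the point $2o = (1, \ldots, 1)$ is a sum of two lattice points of $P$, which must be opposite vertices of the cube. The reflections $x_i \mapsto 1 - x_i$ preserve the lattice and the class of polytopes cut out by $B_n$, so we may assume that these vertices are $0$ and $(1, \ldots, 1)$. The inequalities of $P$ for the roots $\pm(e_i + e_j)$ now read $0 \leq x_i + x_j \leq 2$ and are redundant. Thus $P$ is cut out by $A_n$.

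If some $x_i - x_j$ takes both signs on $P$, then $x_i = x_j$ splits $P$. Otherwise, after reordering the coordinates, $P$ lies in the simplex $1 \geq x_1 \geq \cdots \geq x_n \geq 0$, whose only lattice points are its vertices.
\end{proof}

The next proposition does not involve root systems.

\begin{proposition} \label{glue}
If a hyperplane splits a lattice polytope $P$ into halves that are normal and Koszul, then $P$ is Koszul.
\end{proposition}

\begin{proof}
Let the hyperplane be $\<x,v\> = c$, and define $\ell(x,m) = \<x,v\> - cm$ on $S = S_P$. Call a letter positive, negative, or null according to the sign of $\ell$. Because the halves are normal, their semigroups $S_+$ and $S_-$ are exactly the subsets of $S$ where $\ell \geq 0$ and $\ell \leq 0$. The intersection $S_0$ is the semigroup of their common face. Fix a field. By Lemmas~\ref{fields} and \ref{face}, the complexes $\BB(S_+,S_0)$, $\BB(S_-,S_0)$, and $\BB(S_0)$ are pure.

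Given a word $w$ in $S$, place a \emph{break} after each non-null letter, unless the next non-null letter exists and has the same sign. For example, the signs and breaks of a word might be
\[
0 \ {+} \ 0 \ {+} \ \big\| \ 0 \ {-} \ {-} \ \big\| \ {+} \ \big\| \ 0 \ 0.
\]
The breaks divide $w$ into blocks $w_1 \cdots w_s w_0$, with $s \geq 0$. The blocks $w_1, \ldots, w_s$ belong alternately to $\BB(S_+,S_0)$ and $\BB(S_-,S_0)$, starting with either one, and $w_0$ is a possibly empty word in $S_0$. Conversely, any such sequence of blocks concatenates to a word whose breaks come exactly after $w_1, \ldots, w_s$.

Let $\alpha(w)$ be the sum of $|\ell|$ over the letters of $w$. Let $\beta(w)$ be the sum, over all breaks, of the degree of the part of $w$ to the right of the break. Each term of $\partial w$ merges two adjacent letters, and there are three cases.
\begin{itemize}
\item The letters lie in the same block. Then all blocks keep their kinds and degrees, so $\alpha$ and $\beta$ are unchanged.
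\item The letters are separated by a break and have opposite signs. Then $\alpha$ decreases.
\item The letters are separated by a break and the second is null. Then $\alpha$ is unchanged and this break moves to the right, past the null letter. The other breaks are unaffected, so $\beta$ decreases.
\end{itemize}
The lexicographic order on pairs $(\alpha,\beta)$ therefore filters $\BB(S)$ by subcomplexes, and the filtration is finite in each degree. Only merges within a block survive in the associated graded complex, which is thus
\[
\bigoplus \ \BB(S_{\epsilon_1},S_0) \otimes \cdots \otimes \BB(S_{\epsilon_s},S_0) \otimes \BB(S_0),
\]
summed over all alternating sequences of signs $\epsilon_1, \ldots, \epsilon_s$ with $s \geq 0$. By the K\"unneth formula this complex is pure. Hence $\BB(S)$ is pure, and $P$ is Koszul by Lemma~\ref{fields}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
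As noted in Section~\ref{preliminaries}, we may assume $\Phi = B_n$. We induct on the number of lattice points of $P$. If they are affinely independent, then $\Z[S_P]$ is a polynomial ring, and the Koszul complex is a linear resolution of $\Z$. Otherwise Proposition~\ref{cut} splits $P$ into two lattice polytopes cut out by $B_n$, each missing a vertex of $P$. They are normal by Theorem~\ref{main}(1) and Koszul by induction, so Proposition~\ref{glue} applies.
\end{proof}

\section{Types $C$ and $D$} \label{CD}

Suppose a lattice polytope of dimension $d$ has exactly $d+2$ lattice points. Then they satisfy a single primitive affine relation, up to sign, and the corresponding binomial generates the relations of $k[S_P]$. If that binomial is a cubic, the polytope is not Koszul.

\begin{example} \label{C3}
The root system $C_3$ cuts out the polytope
\[
Q = \{ x \in \R^3 \mid x_i \geq 0 \text{ for all } i, \ x_i + x_j \leq 1 \text{ for } i \neq j \}.
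\]
Each coordinate plane meets $Q$ in a standard triangle, and the only vertex outside these planes is $o = (\half,\half,\half)$. So the vertices are $0$, $e_1$, $e_2$, $e_3$, and $o$, all of which lie in $M$. There are no other lattice points: those in $\Z^3$ are $0$ and the $e_i$, and any other has all coordinates at least $\half$ and so equals $o$. The affine relation is
\[
e_1 + e_2 + e_3 = 0 + o + o.
\]
Hence $\Z[S_Q] \cong \Z[t_1, \ldots, t_5]/(t_1t_2t_3 - t_4t_5^2)$, and $Q$ is not Koszul.
\end{example}

\begin{example} \label{D4}
The root system $D_4$ cuts out the polytope $P \subset \R^4$ given by
\[
x_i \pm x_4 \geq 0 \quad \text{and} \quad x_i + x_j \leq 1, \qquad \text{for distinct } i, j \in \{1,2,3\}.
\]
These inequalities force $|x_4| \leq \half$, and the slice of $P$ at $x_4 = t$ is $(|t|,|t|,|t|) + (1-2|t|)Q$, with $Q$ as in Example~\ref{C3}. So $P$ is the convex hull of $Q \times \{0\}$ and the two points $o_\pm = (\half,\half,\half,\pm\half)$. Since $(o,0)$ is the midpoint of these two points, $P$ is the convex hull of the six lattice points $0$, $e_1$, $e_2$, $e_3$, $o_+$, and $o_-$. The slices at $t = 0$ and $t = \pm\half$ show that there are no others. The affine relation is
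\[
e_1 + e_2 + e_3 = 0 + o_+ + o_-,
\]
so $P$ is not Koszul.
\end{example}

\begin{remark}
The affine map
\[
x \longmapsto \begin{pmatrix} 1-x_2-x_3 & x_3+x_4 & x_2-x_4 \\ x_3-x_4 & 1-x_1-x_3 & x_1+x_4 \\ x_2+x_4 & x_1-x_4 & 1-x_1-x_2 \end{pmatrix}
\]
identifies Example~\ref{D4} with the Birkhoff polytope of doubly stochastic $3 \times 3$ matrices. Its cubic relation is well known \cite{HP09}, and is what disproves \cite[Theorem~1.3]{Payne09a} in \cite{CHPTW18}. The additional observation here is that this polytope is cut out by $D_4$.
\end{remark}

\section{The remaining types}

For $G_2$ we use Payne's triangle \cite[Section~5]{Payne09b}. Here $M = \Z^3/\Z\cdot(1,1,1)$, and the three roots $e_i + e_j - 2e_l$, with $i,j,l$ distinct, cut out the triangle with vertices $e_1$, $e_2$, $e_3$. Its only other lattice point is $0$, and the affine relation $e_1 + e_2 + e_3 = 0+0+0$ shows that it is not Koszul.

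\begin{proof}[Proof of Theorem~\ref{main}(3)]
A connected Dynkin diagram other than $A_n$ and $B_n$ contains $C_3$, $D_4$, or $G_2$ as an induced subdiagram. So we may number the simple roots $v_1, \ldots, v_n$ of $\Phi$ in such a way that $v_1, \ldots, v_d$ generate a root system of one of these three types. The coordinates $\<x,v_i\>$ identify $M$ with $\Z^n$, and the dual of the smaller root lattice with $\Z^d$. Let $Q \subset \R^d$ be the corresponding non-Koszul polytope found above. Then $Q \times [0,1]^{n-d}$ is a full-dimensional lattice polytope cut out by $\Phi$. It has $Q$ as a face, so it is not Koszul, by Lemmas~\ref{fields} and \ref{face}.
\end{proof}

\section{Cayley sums} \label{Cayley section}

We conclude with counterexamples to the two assertions of \cite[Theorem~1.3]{Payne09b}.

\begin{example}
The segments $[0,e_1]$, $[0,e_2]$, and $[0,e_1+e_2]$ add up to the hexagon $0 \leq x_1, x_2 \leq 2$, $|x_1 - x_2| \leq 1$, which is cut out by $A_2$. Their Cayley sum has dimension four and six lattice points, with affine relation
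\[
(e_1,f_1) + (e_2,f_2) + (0,f_3) = (0,f_1) + (0,f_2) + (e_1+e_2,f_3).
\]
It is therefore not Koszul.
\end{example}

\begin{example}
The segments $[0,e_1+e_2]$ and $[0,e_1-e_2]$ add up to the square $0 \leq x_1 \pm x_2 \leq 2$, which is cut out by $B_2$. The square contains $e_1$, which is not the sum of a lattice point from each segment. So $(e_1, f_1+f_2)$ lies in twice the Cayley sum but is not a sum of two of its lattice points, and the Cayley sum is not normal. Up to a change of coordinates, this is the tetrahedron of \cite[Example~2.1]{Payne09b}. It shows that the extra hypothesis in Theorem~\ref{Cayley} cannot be omitted, and that the normality statement for Cayley sums repeated in \cite[Section~7]{CHPTW18} needs the same correction.
\end{example}

\end{document}
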